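\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Integral structures in automorphic vector bundles on Drinfel'd's symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}

\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fY}{{\mathfrak Y}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OB}{{\mathcal O}{\mathbb B}_{dR}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
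\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be Drinfel'd's symmetric space of dimension $d$ over a finite extension $K$ of $\Q_p$, and let $\fX$ be its semistable formal model. We prove a Borel--Weil--Bott theorem on $\fX$. If the weight of an automorphic vector bundle on $X$ avoids $2d$ explicit hyperplanes, then the cohomology of every ${\rm SL}_{d+1}(K)$-equivariant lattice in it is concentrated in one degree, is flat and commutes with reduction, all up to bounded torsion. Off $d$ further hyperplanes the same holds on the projective quotients $\Gamma\backslash\fX$, with a bound independent of $\Gamma$. Torsion does occur, already for $d=2$. Nevertheless, for all weights in the holomorphic chamber outside finitely many hyperplanes we construct lattices with no higher cohomology at all. These results extend theorems of Grosse-Kl\"onne on the upper half plane and on strongly dominant weights.
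\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $K$ be a finite extension of $\Q_p$ with prime element $\pi$. Let $X$ be the complement of the $K$-rational hyperplanes in ${\mathbb P}^d_K$ and let $\fX$ be its semistable formal model. The group $G={\rm SL}_{d+1}(K)$ acts on both. For $d=1$, Grosse-Kl\"onne \cite{gk1}, extending work of Teitelbaum \cite{teit}, constructed an equivariant lattice in the automorphic line bundle of each weight $k$. He proved (\cite{gk1} Theorem 2.1) that its cohomology is flat, commutes with reduction and sits in a single degree, namely $0$ if $k\ge0$ and $1$ if $k<0$. Our purpose is to find the corresponding theorem for vector bundles in any dimension.

Let $W$ be the space of linear forms on ${\mathbb P}^d_K$, let $L$ be the restriction of $\cO_{{\mathbb P}^d}(1)$ to $X$ and let $E$ be the kernel of $W\otimes\cO_X\to L$. A {\it weight} is a sequence of integers $\mu=(\mu_0;\mu_1,\ldots,\mu_d)$ with $\mu_1\ge\ldots\ge\mu_d$. Its automorphic vector bundle is
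$$V_\mu=L^{\mu_0}\otimes S_{(\mu_1,\ldots,\mu_d)}E,$$
where $S$ denotes a Schur functor. The line bundle of weight $k$ in \cite{gk1} is $L^{-k}$. Call an integer $t$ {\it $\mu$-regular} if $t\ne\mu_i-i$ for $1\le i\le d$, and put
$$n_\mu(t)=\#\{1\le i\le d;\ \mu_i-i<t\}.$$
The weight $\mu$ is {\it regular} if $\mu_0$ is $\mu$-regular, and then we write $n(\mu)=n_\mu(\mu_0)$. By Bott's theorem, the homogeneous bundle of a regular weight $\mu$ on ${\mathbb P}^d$ has cohomology exactly in degree $d-n(\mu)$. On $\fX$ we find the complementary degree, as in Schmid's theorem \cite{schmid} on $L^2$-cohomology for real groups.

\medskip
{\bf Theorem A} (see \ref{main}, \ref{bwb}){\bf :} {\it Let $\mu$ be regular, let $n=n(\mu)$ and let $\cV$ be any $G$-equivariant coherent lattice in $V_\mu$. There is an integer $c$ with the following properties.\\
(a) $\pi^c$ kills $H^i(\fX,\cV)$ for $i>n$.\\
(b) If $\mu_0-1$ is $\mu$-regular, then $\pi^c$ kills $H^i(\fX,\cV)$ for all $i\ne n$, the torsion of $H^n(\fX,\cV)$, and the cokernels of the injections $H^n(\fX,\cV)/\pi^r\to H^n(\fX,\cV/\pi^r)$. The module $H^n(\fX,\cV)$ is not torsion.\\
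(c) If $\mu_0-1$ and $\mu_0+1$ are $\mu$-regular, then (b) also holds on $\Gamma\backslash\fX$, with the same $c$, for every discrete cocompact torsion free subgroup $\Gamma$ of $G$.}
\medskip

The hypothesis in (b) is automatic in the {\it holomorphic chamber}, where $n(\mu)=0$, that is, $\mu_d-\mu_0\ge d+1$. One cannot take $c=0$, even for the lattices built from logarithmic differentials (section \ref{compl}). With other lattices we do obtain the exact statement of \cite{gk1} on a translate of the entire holomorphic chamber.

\medskip
{\bf Theorem B} (see \ref{exact}){\bf :} {\it There is a $k_0=k_0(d,K)$ such that every $V_\mu$ with $\mu_d-\mu_0\ge k_0$ contains a $G$-equivariant coherent lattice $\cV$ with $H^i(\fX,\cV)=0$ for $i>0$ and $H^0(\fX,\cV)/\pi=H^0(\fX,\cV/\pi)$.}
\medskip

The closest earlier result is that of \cite{gk2}. There lattices are constructed for all $d$, and their higher cohomology is shown to vanish for {\it strongly dominant} weights. With $a_i=\mu_i-\mu_0$ this condition reads $a_1+\ldots+a_{d-1}\le da_d$. It admits only finitely many bundles for each value of $a_d$. In the holomorphic chamber Theorems A and B put no upper bound on $a_1,\ldots,a_{d-1}$, and Theorem A treats the other $d$ chambers as well. Unlike \cite{gk1} and \cite{gk2} we need ${\rm char}(K)=0$. Equivariant line bundles for $d=1$ were studied further by Junger \cite{jung}. Degeneration theorems for Hodge spectral sequences, as in \cite{gk3}, \cite{gk4} and \cite{sch1}, concern the generic fibre of one proper quotient. They give no information on the cohomology of $\fX$, nor bounds uniform in $\Gamma$.

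One question remains open. The hypothesis on $\mu_0-1$ in Theorem A(b) cannot simply be omitted, since the conclusion fails for $\Omega^j_X$ with $j<d$. We have not been able to decide whether these are the only regular exceptions. For the weights in question, and for singular weights, Theorem \ref{main} confines the cohomology to an explicit interval of degrees.

To prove Theorem A we realize $V_\mu$ in the local Hodge--Tate cohomology of a local system built from Drinfel'd's universal formal module. Zavyalov's Artin vanishing theorem \cite{zav} then bounds the torsion on large affinoids in $X$, independently of their size. This gives (a). Next we allow growth conditions, in the spirit of H\"ormander's weighted estimates. A single factor $L^{-1}$ is positive enough to let us solve \v{C}ech equations with decay at infinity, and duality gives (b) and (c). The idea that perfectoid methods yield Kodaira type theorems in mixed characteristic goes back to Bhatt \cite{bh2}. Passing from de Rham complexes to automorphic bundles at the cost of a twist by the Hodge line bundle is the method of Lan and Suh \cite{ls}. The proof of Theorem B uses a variant of the substitutes for Hasse invariants which Scholze \cite{sch2} obtained from the Hodge--Tate map.

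\medskip
{\it Notations:} $\cO_K$ is the ring of integers of $K$ and ${\mathbb F}$ its residue field, with $q$ elements. $F$ is the completed maximal unramified extension of $K$ and $C$ its completed algebraic closure. The valuation $\omega$ on $C$ satisfies $\omega(\pi)=1$, and $|.|=q^{-\omega(.)}$. Subscripts $F$ and $C$ denote completed base change. An $\cO_C$-module is {\it almost zero} if the maximal ideal kills it. A family of $\cO_K$-modules, possibly with a single member, is {\it negligible} if one power of $\pi$ kills all its members. $\Gamma$ always denotes a discrete cocompact torsion free subgroup of $G$; such groups exist by \cite{boha}. We write $\fX_\Gamma$ and $X_\Gamma$ for the quotients, which are projective, and use the same letter for an equivariant sheaf and its descent.

\section{Integral structures in automorphic vector bundles}
\label{latsec}

We have $E=\Omega^1_X\otimes L$ and $\det E=L^{-1}$. Hence $V_\mu$ does not change if the same integer is added to all entries of $\mu$. Fix a basis $\Xi_0,\ldots,\Xi_d$ of $W$. For a linear form or a matrix, $\omega$ denotes the smallest valuation of a coefficient.

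We recall the geometry of $\fX$ from \cite{mus}, \cite{ss}, \cite{ds}. The irreducible components $Z_v$ of its special fibre are projective over ${\mathbb F}$ and are Cartier divisors. They are indexed by the vertices $v$ of the Bruhat--Tits building. The group $G$ has $d+1$ orbits on the vertices, the types, and distinct components of the same type are disjoint. It acts transitively on the chambers. Let $\Omega^\bullet_\fX$ be the relative logarithmic de Rham complex. The line bundle $\Omega^d_\fX$ is the relative dualizing sheaf, and it is ample on each $Z_v$ and on each $\fX_\Gamma$.

For a simplex $\tau$ let $\fU_\tau$ be the complement of all $Z_v$ with $v\notin\tau$. It is affine, with generic fibre $U_\tau$, and $\fU_\tau\cap\fU_{\tau'}=\fU_{\tau\cap\tau'}$. Let $v_0$ be the standard vertex, and let $\dist$ be the distance in the $1$-skeleton. For $\nu\ge1$ let $\fX_\nu$ be the union of those $\fU_\tau$ for which all vertices of $\tau$ have distance at most $\nu$ from $v_0$. Its generic fibre is the affinoid
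$$X_\nu=\{x;\ |\ell(x)|\ge|\pi^\nu\ell'(x)|\mbox{ for all }\ell,\ell'\in W\mbox{ with }\omega(\ell)=\omega(\ell')=0\}.$$

A {\it lattice} in a vector bundle $V$ on $X$ is a coherent $\cO_\fX$-submodule $\cV$ of $sp_*V$ with $\cV\otimes K=sp_*V$. We write $\cV_r=\cV/\pi^r\cV$. Any two equivariant lattices $\cV,\cV'$ satisfy $\pi^c\cV\subset\cV'\subset\pi^{-c}\cV$ for some $c$, as one checks on a single chamber. So it suffices to prove Theorem A for one of them.

Let $\sigma_0\ni v_0$ be the standard chamber, on which $|\Xi_0|\ge\ldots\ge|\Xi_d|$. The moduli description of $\fX$ (\cite{dr}, \cite{rz}) provides an equivariant invertible lattice $\cL$ in $L$, generated on $\fU_{g\sigma_0}$ by $g\Xi_0$. Applying Schur functors to $\Omega^1_\fX\otimes\cL$ and twisting by powers of $\cL$, we get a locally free equivariant lattice in every $V_\mu$. For a section $s$ of a power of $L$ and $x\in X(C)$, let $\omega(s(x))$ be the valuation measured by $\cL$. Since $U_{\sigma_0}\subset X_1$,
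\begin{gather}\omega(g^{-1}\ell)\le\omega(\ell(x))\le\omega(g^{-1}\ell)+1\qquad(0\ne\ell\in W,\ g\in G,\ x\in U_{g\sigma_0}).\label{norm}\end{gather}

For $\fY=\fX$ or $\fY=\fX_\nu$ let $C^\bullet(\fY,.)$ be the alternating \v{C}ech complex of the covering by the $\fY\cap\fU_\sigma$, where $\sigma$ runs through the chambers. All nonempty intersections in this covering have the form $\fU_\tau$, and the length of the complex is bounded in terms of $d$ and $q$. It computes the cohomology of $\cV$ and of $\cV_r$. Replacing products by direct sums gives a subcomplex $C^\bullet_c(\fX,.)$. We denote the cohomology of $C_c^\bullet(\fX,\cV_r)$ by $H^*_c(\fX,\cV_r)$, and we put $H^*_c=H^*$ on $\fX_\Gamma$.

\begin{lem}\label{nak} (a) Let $A$ be a derived $\pi$-complete complex of $\cO_K$-modules. If $\pi^c$ kills $H^i(A\otimes^{\mathbb L}\cO_K/\pi^r)$ for some $r>c$, then $\pi^c$ kills $H^i(A)$.\\
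(b) A derived $\pi$-complete torsion module is negligible.
\end{lem}

{\sc Proof:} (a) The hypothesis gives $\pi^cH^i(A)\subset\pi^rH^i(A)$. So the derived complete module $\pi^cH^i(A)$ is $\pi$-divisible, hence zero. Statement (b) is \cite{bh1}.\hfill$\Box$\\

Part (a) applies to the cohomology of any lattice on $\fX$ or $\fX_\Gamma$.

\begin{lem}\label{dual} (a) For any lattice $\cV$ we have $H^i(\fX,\cV_r)=\varprojlim_\nu H^i(\fX_\nu,\cV_r)$.\\
(b) Let $\cV$ be locally free and equivariant and put $\cV^*=\cV^\vee\otimes\Omega^d_\fX$. For $\fY=\fX$ and for $\fY=\fX_\Gamma$ we have
$$H^i(\fY,\cV_r)\cong\Hom_{\cO_K}(H^{d-i}_c(\fY,\cV^*_r),K/\cO_K).$$
\end{lem}

{\sc Proof:} (a) Let $Z$ run through the closed subschemes of $\fX\otimes\cO_K/\pi^r$ which are proper over $\cO_K/\pi^r$. Each $Z$ lies in some $\fX_\nu$, and the schematic closure of $\fX_\nu\otimes\cO_K/\pi^r$ is such a $Z$. Hence the system $(H^i(\fX_\nu,\cV_r))_\nu$ is pro-isomorphic to the system of finite groups $(H^i(Z,\cV|_Z))_Z$. In particular its $\varprojlim^1$ vanishes, for all $i$.

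(b) On $\fX_\Gamma$ this is Grothendieck duality over the self-injective ring $\cO_K/\pi^r$. On $\fX$, duality for the proper scheme $Z$ and for its closed immersion gives
$$\Hom(H^i(Z,\cV|_Z),K/\cO_K)=\Ext^{d-i}_{\fX\otimes\cO_K/\pi^r}(\cO_Z,\cV_r^*).$$
The direct limit of the right hand side over $Z$ is the direct limit of the cohomology groups of $\cV_r^*$ with supports in finite unions of components. Such a union meets only finitely many $\fU_\tau$, and each $\fU_\tau$ is contained in one. So the limit is $H^{d-i}_c(\fX,\cV_r^*)$. Now dualize and use the proof of (a).\hfill$\Box$

\section{Artin vanishing with growth conditions}
\label{artsec}

We regard smooth rigid spaces as adic spaces and use their pro-\'etale sites, with the sheaves $\hO^+\subset\hO$ of \cite{sch1}. Local systems are locally free of finite rank. Our starting point is the following result.

\begin{satz}\label{artin} {\rm (Zavyalov \cite{zav})} Let $U$ be an affinoid space over $C$ and let $\cF$ be an ${\mathbb F}_p$-local system on $U$. Then $H^i(U,\cF\otimes\hO^+/p)$ is almost zero for $i>\dim U$.
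\end{satz}

Indeed, it is shown in \cite{zav} that the nearby cycles of $\cF\otimes\hO^+/p$ on any admissible formal model are quasi-coherent and almost concentrated in degrees $0,\ldots,\dim U$. One applies this to an affine model.

Now let $U$ be a smooth affinoid of dimension $d$ over $F$. Let $m\ge1$ and let $(f_a)_a$ be a nonempty finite family of units on $U$. Consider the subsheaf
\begin{gather}\cI=\{f\in\hO;\ |f|^m\le\max_a|f_a|\mbox{ at every point}\}.\label{ideal}\end{gather}
On the rational subset where $|f_a|$ is maximal, any $m$-th root of $f_a$ generates $\cI$ over $\hO^+$.

\begin{pro}\label{weighted} For every $\Z_p$-local system $\bL$ on $U$ and every $i>d+1$ we have $\pi^2H^i(U,\bL\otimes_{\Z_p}\cI)=0$.
\end{pro}

The point is that the exponent depends neither on $U$ nor on $\cI$.\\

{\sc Proof:} (i) Put $\cF=\bL/p$. We claim that $H^i(U_C,\cF\otimes\cI/p)$ is almost zero for $i>d$. As in complex analysis, we trade the growth condition for an extra variable. Choose $\alpha\in C^\times$ with $|\alpha^mf_a|\le1$ on $U$ for all $a$, and let
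$$U'=\{(x,z)\in U_C\times{\mathbb G}_m;\ |z|\ge|\alpha|,\ |z^mf_a(x)|\le1\mbox{ for all }a\}.$$
This is a smooth affinoid of dimension $d+1$. Let $U'_\infty\to U'$ be the $\Z_p(1)$-torsor of $p$-power roots of $z$. Let ${\mathcal P}$ be the sheaf $S\mapsto\hO^+(S\times_{U_C}U'_\infty)$ on the pro-\'etale site of $U_C$.

This site has a basis of affinoid perfectoid objects $S=\Spa(R,R^+)$ on which $\cF$ is constant and $\cI=u\hO^+$, for a unit $u\in R$ with a compatible system of $p$-power roots. For such an $S$ the space $S\times_{U_C}U'_\infty$ is the rational subset $|uz|\ge|u\alpha|$ of the perfectoid disc with ring $R\langle(uz)^{1/p^\infty}\rangle$. So it is affinoid perfectoid. Almost acyclicity (\cite{sch1} Lemma 4.10) therefore gives a $\Z_p(1)$-equivariant almost isomorphism
$$H^i(U_C,\cF\otimes{\mathcal P}/p)\longrightarrow H^i(U'_\infty,\cF\otimes\hO^+/p).$$

Multiplication by $z$ maps $\cI$ to ${\mathcal P}$. Conversely, a section of ${\mathcal P}$ over $S$ is a series $\sum_{b\in\Z[1/p]}r_bz^b$. Its restriction to the circle $|uz|=1$ almost lies in $R^+\langle(uz)^{\pm1/p^\infty}\rangle$, so $r_1$ almost lies in $uR^+$. Taking the coefficient $r_1$ is independent of $u$ and invariant under $\Z_p(1)$. Thus $\cI$, with trivial action, is almost an equivariant direct summand of ${\mathcal P}$.

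It follows that $H^i(U_C,\cF\otimes\cI/p)$ is almost a direct summand of
$$H^1(\Z_p(1),H^i(U'_\infty,\cF\otimes\hO^+/p)).$$
Since $\Z_p(1)$ has cohomological dimension one, this group embeds into $H^{i+1}(U',\cF\otimes\hO^+/p)$. The claim follows from \ref{artin}.

(ii) By d\'evissage, $H^i(U_C,\bL\otimes\cI/p^r)$ is almost zero for all $i>d$ and all $r$. In particular it is killed by $\pi$. These groups are discrete modules over the absolute Galois group of $F$, which has cohomological dimension one (\cite{serre} II.3.3). By the Hochschild--Serre spectral sequence, $\pi^2$ kills $H^i(U,\bL\otimes\cI/p^r)$ for $i>d+1$.

Finally, $R\Gamma(U,\bL\otimes\cI)$ is derived $p$-complete. Indeed, on an affinoid perfectoid which trivializes the sheaf, $H^0$ is complete and the higher cohomology is killed by $p$; and derived completeness passes to homotopy limits. Now apply \ref{nak}(a).\hfill$\Box$

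\section{Automorphic vector bundles and local systems}
\label{locsec}

Let $D$ be the central division algebra over $K$ of invariant $1/(d+1)$. By Drinfel'd's theorem \cite{dr}, $\fX\widehat\otimes\cO_F$ carries a $G$-equivariant special formal $\cO_D$-module $H$. Its Tate module $T$ is a $G$-equivariant $\Z_p$-local system on $X_F$ with a commuting action of $\cO_D$. We use two known facts.

First, on $X_F$ the covariant Dieudonn\'e crystal of $H$ is a constant connection $N\otimes_F\cO_{X_F}$. Its filtration is given by $\Fil^{-1}=N\otimes\cO_{X_F}$, by $\Fil^0=\ker(N\otimes\cO_{X_F}\to{\rm Lie}\,H)$ and by $\Fil^1=0$. The algebra $D\otimes_{\Q_p}F$ has the direct factor $D\otimes_KF\cong M_{d+1}(F)$. A rank one idempotent $\eps_0$ in this factor cuts out the equivariant connection $W\otimes\cO_{X_F}$ with $\Fil^0=E$. This expresses that the period map is the inclusion $X\subset{\mathbb P}^d$; see \cite{rz} chapter 5, and \cite{gk4}.

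Second, the crystalline comparison for $p$-divisible groups (see \cite{sw} sections 5 and 6) is a natural identification
\begin{gather}T\otimes_{\Z_p}{\mathbb B}^+_{dR}=\{y\in N\otimes_F{\mathbb B}^+_{dR};\ \theta(y)\in\Fil^0\otimes\hO\}.\label{comp}\end{gather}
The right hand side is $\Fil^0(N\otimes\OB)^{\nabla=0}$. So by \cite{sch1} Theorem 7.6 the local system $T$ is de Rham, with associated filtered connection $N\otimes\cO_{X_F}$.

\begin{pro}\label{ht} Let $\mu$ be regular and let $j=d-n(\mu)$. There are a $G$-equivariant $\Z_p$-local system $\bL$ on $X_F$ and an idempotent $\eps\in\End_G(\bL)\otimes_{\Z_p}F$ such that for all affinoid open $U\subset X$
$$\eps H^s(U_F,\bL\otimes\hO)\cong\begin{cases}V_\mu(U_F)&\mbox{if }s=j\mbox{ or }s=j+1,\\0&\mbox{otherwise.}\end{cases}$$
These isomorphisms are $\cO(U_F)$-linear and compatible with restriction and with $G$.
\end{pro}

{\sc Proof:} By the definition of $j$, the sequence
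$$\lambda=(\lambda_0,\ldots,\lambda_d)=(\mu_1-1,\ldots,\mu_j-1,\mu_0+j,\mu_{j+1},\ldots,\mu_d)$$
is nonincreasing. After adding a constant to $\mu$ it is a partition of some integer $b$. Let $\bL$ be the Tate twist $T^{\otimes b}(-\mu_0)$, and let $\eps$ be the product of $\eps_0^{\otimes b}$ with a Young idempotent for $\lambda$. Put ${\mathcal M}=(N\otimes\cO_{X_F})^{\otimes b}$. Then $\eps{\mathcal M}=S_\lambda W\otimes\cO_{X_F}$.

The graded complex of the filtered de Rham complex of $\eps{\mathcal M}$ is
$$S_\lambda(L\oplus E)\otimes\Lambda^\bullet(E\otimes L^{-1}),$$
graded by minus the exponent of $L$. It is the standard cochain complex of the abelian Lie algebra $\Hom(E,L)$ with values in $S_\lambda(L\oplus E)$. By Kostant's theorem (\cite{kos}; in this setting \cite{schn} section 3) its cohomology in degree $a$ is
\begin{gather}D^a=L^{\lambda_a-a}\otimes S_{(\lambda_0+1,\ldots,\lambda_{a-1}+1,\lambda_{a+1},\ldots,\lambda_d)}E.\label{bgg}\end{gather}
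The exponents $\lambda_a-a$ are pairwise distinct, and $D^j=V_\mu$. So for ${\mathcal K}=\gr^{-\mu_0}({\mathcal M}\otimes\Omega^\bullet)$ we get $\eps{\mathcal K}\simeq V_\mu[-j]$.

We now argue as in \cite{sch1} section 7. Since $T$ is de Rham, the Poincar\'e lemma (\cite{sch1} Corollary 6.13) resolves $\bL\otimes\hO=T^{\otimes b}\otimes\gr^{-\mu_0}{\mathbb B}_{dR}$ by the complex $\gr^{-\mu_0}({\mathcal M}\otimes\OB\otimes\Omega^\bullet)$. Its differentials are $\cO$-linear, and its terms are finite sums of sheaves $\gr^a{\mathcal M}\otimes\Omega^s\otimes\gr^i\OB$. By \cite{sch1} Proposition 6.16, the derived direct image of $\gr^i\OB$ on the \'etale site of $X_F$ vanishes for $i\ne0$. For $i=0$ it is $\cO$ in degree $0$ and $\cO\cdot\log\chi$ in degree $1$, where $\chi$ is the cyclotomic character. Hence the inclusion $\cO\subset\gr^0\OB$ and cup product with $\log\chi$ identify the derived direct image of $\bL\otimes\hO$ with ${\mathcal K}\oplus{\mathcal K}[-1]$. Apply $\eps$ and use that vector bundles on $U_F$ are acyclic.\hfill$\Box$\\

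Fix a multiple $\eps'$ of $\eps$ by a power of $\pi$ which lies in $\End_G(\bL)\otimes\cO_F$.

\begin{lem}\label{htint} Let $\cV$ be an equivariant lattice in $V_\mu$, fix $s$, and put $A_\tau=\eps'H^s(U_{\tau,F},\bL\otimes\hO^+)$. There is a $c$ such that for all simplices $\tau$ the torsion of $A_\tau$ is killed by $\pi^c$ and, if $s\in\{j,j+1\}$, the image of $A_\tau$ in $V_\mu(U_{\tau,F})$ lies between $\pi^c\cV(\fU_\tau)_F$ and $\pi^{-c}\cV(\fU_\tau)_F$.
\end{lem}

{\sc Proof:} There are finitely many $G$-orbits of simplices, so we may fix $\tau$. The ring $R=\cO(\fU_\tau)\widehat\otimes\cO_F$ is noetherian, and $A_\tau$ is a derived complete $R$-module. Since $U_{\tau,F}$ is quasi-compact and separated, $A_\tau[1/p]$ is the module computed in \ref{ht}. It is finite over $R[1/p]$. Choose a finite $R$-submodule $A'\subset A_\tau$ with $A'[1/p]=A_\tau[1/p]$. The assertions are clear for $A'$, and $A_\tau/A'$ is negligible by \ref{nak}(b).\hfill$\Box$

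\section{Cohomology}
\label{cosec}

Put $m=d+2$ and $\delta=1/((d+1)(d+2))$. We call an integer valued function $w$ on the vertices {\it slow} if
$$|w(v)-w(v')|\le1+\delta\dist(v,v')\quad\mbox{for all }v,v'.$$
For a locally free lattice $\cV$ let $\cV(w)=\cV(-\sum_vw(v)Z_v)$. For each chamber $\sigma$ choose $g_\sigma\in G$ with $g_\sigma\sigma_0=\sigma$, and put $v_\sigma=g_\sigma v_0$. If $w$ is slow then
\begin{gather}\pi^{w(v_\sigma)+1}\cV\subset\cV(w)\subset\pi^{w(v_\sigma)-1}\cV\quad\mbox{on }\fU_\sigma.\label{sandv}\end{gather}
The next lemma says that on $L^{-k}$, for $k\ge1$, every slow function is a growth condition of the kind allowed in section \ref{artsec}, up to a bounded error.

\begin{lem}\label{peak} Let $k\ge1$, let $w$ be slow and let $\nu\ge1$. There is a subsheaf $\cJ\subset L^{-k}\otimes\hO$ on $X_{\nu,F}$ such that $\Xi_0^k\cJ$ has the form (\ref{ideal}) and such that for every chamber $\sigma$
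\begin{gather}\pi^{w(v_\sigma)}\cL^{-k}\otimes\hO^+\subset\cJ\subset\pi^{w(v_\sigma)-k-1}\cL^{-k}\otimes\hO^+\quad\mbox{on }(U_\sigma\cap X_\nu)_F.\label{sandj}\end{gather}
\end{lem}

{\sc Proof:} Let $\ell_0,\ldots,\ell_{d+1}$ be the forms $\Xi_0,\ldots,\Xi_d,\Xi_0+\ldots+\Xi_d$. Their product $\Phi$ is a nowhere vanishing section of $L^m$ on $X$. Let $h\in G$. Any $d+1$ of the $h\ell_i$ have determinant $\pm1$, so the sum of their valuations is at most $0$. One of the $h\ell_i$ has valuation $\omega(h)$. Hence $\sum_i\omega(h\ell_i)\le\omega(h)$.

The exponents of the elementary divisors of $h$ have sum zero. The smallest is $\omega(h)$, and the largest exceeds it by $\dist(v_0,hv_0)$. So $\omega(h)\le-\dist(v_0,hv_0)/(d+1)$. Taking $h=g_\sigma^{-1}g_{\sigma'}$ and using (\ref{norm}), we obtain for $x\in U_\sigma$
$$\omega((g_{\sigma'}\Phi)(x))\le m-\frac{\dist(v_\sigma,v_{\sigma'})}{d+1},\qquad\omega((g_\sigma\Phi)(x))\ge0.$$

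Put $s_{\sigma}=\pi^{mw(v_{\sigma})}(g_{\sigma}\Phi)^{-k}$. Since $k\ge1$ and $m\delta=1/(d+1)$, it follows that for $x\in U_\sigma$ and all $\sigma'$
$$\omega(s_{\sigma'}(x))\ge m(w(v_\sigma)-k-1),\qquad\omega(s_\sigma(x))\le mw(v_\sigma).$$
Let $\cJ$ be the sheaf of those $s$ with $|s|^m\le\max_{\sigma'}|s_{\sigma'}|$, where $\sigma'$ runs through the finitely many chambers with $U_{\sigma'}\cap X_\nu\ne\emptyset$.\hfill$\Box$

\begin{satz}\label{upper} Let $\mu$ be regular, let $k\ge0$ and let $\cV$ be a locally free equivariant lattice in $V=V_\mu\otimes L^{-k}$. Let $w$ run through all slow functions if $k\ge1$, and let $w=0$ if $k=0$. Then for $i>n(\mu)$ the family $(H^i(\fX,\cV(w)))_w$ is negligible.
\end{satz}

{\sc Proof:} (i) Take $j$, $\bL$, $\eps$ from \ref{ht}. For each pair $(\nu,w)$ take $\cJ$ from \ref{peak}, or $\cJ=\hO^+$ if $k=0$. Our covering of $X_\nu$ gives a spectral sequence
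$$E_1^{a,s}=\prod H^s(U_{\tau,F},\bL\otimes\cJ)\ \Longrightarrow\ H^{a+s}(X_{\nu,F},\bL\otimes\cJ),$$
where the product has the same index set as $C^a(\fX_\nu,.)$. We regard all terms as families indexed by $(\nu,w)$, and we work in the abelian category of such families modulo the negligible ones. There $\pi$ is invertible, so $\eps$ splits off a direct summand of the spectral sequence. By \ref{weighted} the abutment is zero in degrees $>d+1$.

For $s\in\{j,j+1\}$ the inclusion $\cJ\subset L^{-k}\otimes\hO$ and \ref{ht} give maps
$$\eps'H^s(U_{\tau,F},\bL\otimes\cJ)\longrightarrow V(U_{\tau,F})$$
which commute with restriction. Let $\sigma\supset\tau$ be a chamber. Since $\cL$ is free on $\fU_\sigma$, Lemma \ref{htint} applies with $\cL^{-k}\otimes\hO^+$ in place of $\hO^+$. By (\ref{sandj}) the sheaves $\cJ$ and $\pi^{w(v_\sigma)}\cL^{-k}\otimes\hO^+$ map to each other, with both composites equal to $\pi^{k+1}$. Together with (\ref{sandv}) this yields a $c$, independent of $\nu$, $w$ and $\tau$, such that the kernel of the above map is killed by $\pi^c$ and its image lies between $\pi^c\cV(w)(\fU_\tau)_F$ and $\pi^{-c}\cV(w)(\fU_\tau)_F$. For every other $s$ the same argument shows that the groups $\eps'H^s(U_{\tau,F},\bL\otimes\cJ)$ form a negligible family.

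Thus $\eps E_1$ has only the rows $s=j$ and $s=j+1$, and both are isomorphic to the complex $C^\bullet(\fX_\nu,\cV(w))_F$. Writing $B^i$ for its cohomology we get exact sequences
$$\eps H^{i+j+1}(X_{\nu,F},\bL\otimes\cJ)\longrightarrow B^i\longrightarrow B^{i+2}.$$
For $i>n(\mu)=d-j$ the left term is zero. As $B^i=0$ for large $i$, descending induction shows that $B^i$ is negligible for all $i>n(\mu)$. Now $\cO_K$ is a direct summand of the $\cO_K$-module $\cO_F$. So there is a $c'$ with
$$\pi^{c'}H^i(\fX_\nu,\cV(w))=0\quad\mbox{for all }\nu,\ w\mbox{ and }i>n(\mu).$$

(ii) It follows that $\pi^{2c'}$ kills $H^i(\fX_\nu,\cV(w)_r)$ for all $r$ and all $i>n(\mu)$. By \ref{dual}(a) it kills $H^i(\fX,\cV(w)_r)$, and by \ref{nak}(a) it kills $H^i(\fX,\cV(w))$.\hfill$\Box$

\begin{pro}\label{compact} In \ref{upper} suppose $k\ge1$. Then the groups $H^i_c(\fY,\cV_r)$ form a negligible family, where $i>n(\mu)$, $r\ge1$, and $\fY$ runs through $\fX$ and all $\fX_\Gamma$.
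\end{pro}

{\sc Proof:} Let $\widehat C^\bullet_c$ be the $\pi$-adic completion of $C_c^\bullet(\fX,\cV)$. Let $z=(z_\alpha)_\alpha$ be a nonzero cocycle in it, of degree $i>n(\mu)$, with $z_\alpha\in\cV(\fU_{\tau(\alpha)})$. Let $e(\alpha)\le\infty$ be maximal with $z_\alpha\in\pi^{e(\alpha)}\cV(\fU_{\tau(\alpha)})$. Then $e(\alpha)\to\infty$. Define
$$w(v)=\Big\lfloor\min_\alpha\big(e(\alpha)+\delta\dist(v,\tau(\alpha))\big)\Big\rfloor.$$
This function is slow and nonnegative. It tends to infinity because the building is locally finite. Hence $C^\bullet(\fX,\cV(w))\subset\widehat C_c^\bullet$. Moreover $w(v)\le e(\alpha)$ for $v\in\tau(\alpha)$, so $z$ lies in $C^i(\fX,\cV(w))$. By \ref{upper} there is a $c$, independent of $z$, such that $\pi^cz$ is a coboundary in $C^\bullet(\fX,\cV(w))$. Thus $\pi^c$ kills $H^i(\widehat C_c^\bullet)$ for all $i>n(\mu)$, and so $\pi^{2c}$ kills $H^i_c(\fX,\cV_r)$.

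A group $\Gamma$ permutes the indices $\alpha$ freely, with finitely many orbits. So the terms of $C_c^\bullet(\fX,\cV_r)$ are induced $\Gamma$-modules and those of $C^\bullet(\fX,\cV_r)$ are coinduced. Summation over $\Gamma$ identifies the coinvariants of the first complex with the invariants of the second, and these compute $H^*(\fX_\Gamma,\cV_r)$. We obtain a spectral sequence
$$H_a(\Gamma,H^b_c(\fX,\cV_r))\ \Longrightarrow\ H^{b-a}(\fX_\Gamma,\cV_r).$$
Only terms with $b\ge i$ contribute in degree $i$, and their number is bounded by the length of the \v{C}ech complex. For $i>n(\mu)$ each of them is killed by $\pi^{2c}$.\hfill$\Box$

\begin{satz}\label{main} Let $\mu$ be any weight and let $\cV$ be any equivariant lattice in $V_\mu$. Let $t$ be a $\mu$-regular integer and put $n=n_\mu(t)$. Let $\fY$ run through $\fX$ and all $\fX_\Gamma$.\\
(a) If $t\ge\mu_0$, then $H^i(\fX,\cV)$ is negligible for $i>n$.\\
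(b) If $t>\mu_0$, then the family $(H^i(\fY,\cV))_\fY$ is negligible for $i>n$.\\
(c) If $t<\mu_0$, then the family $(H^i(\fY,\cV))_\fY$ is negligible for $i<n$, and so is the family of the torsion submodules of the $H^n(\fY,\cV)$.
\end{satz}

{\sc Proof:} We may assume that $\cV$ is locally free. The weight $\mu'=(t;\mu_1,\ldots,\mu_d)$ is regular with $n(\mu')=n$, and $V_\mu=V_{\mu'}\otimes L^{-k}$ for $k=t-\mu_0$. So (a) is the case $w=0$ of \ref{upper}, and (b) follows from \ref{compact} and \ref{nak}(a), together with (a).

For (c) note that $V_\mu^\vee\otimes\Omega_X^d=V_{\mu^*}$ with
$$\mu^*=(-\mu_0-d;1-\mu_d,\ldots,1-\mu_1).$$
The numbers $\mu_i^*-i$ are the numbers $-(\mu_i-i)-d$ in reverse order. Hence $t^*=-t-d$ is $\mu^*$-regular, $t^*>\mu^*_0$ and $n_{\mu^*}(t^*)=d-n$. By \ref{compact} the groups $H^i_c(\fY,\cV_r^*)$ with $i>d-n$ form a negligible family. By \ref{dual}(b) so do the groups $H^i(\fY,\cV_r)$ with $i<n$. The first assertion now follows from \ref{nak}(a). The second holds because $H^{n-1}(\fY,\cV_r)$ surjects onto the $\pi^r$-torsion of $H^n(\fY,\cV)$.\hfill$\Box$

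\begin{kor}\label{bwb} Theorem A holds. Under the hypothesis of its part (b) we have, for every $\Gamma$,
$$H^n(X_\Gamma,V_\mu)=H^n(\fX,\cV)^\Gamma\otimes_{\cO_K}K.$$
\end{kor}

{\sc Proof:} The function $n_\mu$ takes the same value at consecutive $\mu$-regular integers. So the assertions on vanishing and on torsion follow from \ref{main} with $t=\mu_0$ and $t=\mu_0\pm1$. The cokernel of $H^n(\fY,\cV)/\pi^r\to H^n(\fY,\cV_r)$ is the $\pi^r$-torsion of $H^{n+1}(\fY,\cV)$. The displayed formula follows from the spectral sequence
$$H^a(\Gamma,H^b(\fX,\cV))\ \Longrightarrow\ H^{a+b}(\fX_\Gamma,\cV).$$

It remains to see that $H^n(\fX,\cV)$ in (b), and $H^n(\fX_\Gamma,\cV)$ in (c), are not torsion. Otherwise they would be negligible, and in both cases we would get $H^*(X_\Gamma,V_\mu)=0$. But $W\otimes\cO_X$ descends to a flat bundle on $X_\Gamma$, whose Chern classes in de Rham cohomology vanish. So the Chern classes of $V_\mu$ and of $\Omega^1$ are the same polynomials in $c_1(L)$ as on ${\mathbb P}^d$. Riemann--Roch gives Hirzebruch's proportionality
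$$\chi(X_\Gamma,V_\mu)=\deg(c_1(L)^d)\cdot\chi({\mathbb P}^d,V_\mu).$$
The first factor is nonzero because $L^{-d-1}=\Omega^d$ is ample on $X_\Gamma$. The second is nonzero by Bott's theorem.\hfill$\Box$\\

Let $\lambda_0\ge\ldots\ge\lambda_d$. The bundles $D^a$ of (\ref{bgg}) are the terms of Schneider's reduced de Rham complex \cite{schn}, which is quasi-isomorphic to $S_\lambda W\otimes\Omega^\bullet_X$. Its differentials are equivariant differential operators. So after rescaling, any equivariant lattices ${\mathcal D}^a$ in the $D^a$ form a complex ${\mathcal D}^\bullet$. For $d=1$ such a complex is studied in \cite{gk1} section 5.

\begin{kor} Suppose $\lambda_0>\ldots>\lambda_d$, and let $\fY$ run through $\fX$ and all $\fX_\Gamma$. Modulo negligible families, $H^i(\fY,{\mathcal D}^\bullet)$ vanishes for $i\ne d$, and the graded pieces of the Hodge filtration on $H^d(\fY,{\mathcal D}^\bullet)$ are the modules $H^{d-a}(\fY,{\mathcal D}^a)$.
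\end{kor}

{\sc Proof:} Let $\mu$ be the weight of $D^a$. Then $\mu_0=\lambda_a-a$, and the numbers $\mu_i-i$ are the $\lambda_b-b$ with $b\ne a$. They differ from $\mu_0$ by at least $2$, and $n(\mu)=d-a$. Apply Theorem A.\hfill$\Box$

\section{Lattices without higher cohomology}
\label{exsec}

The lattices of Theorem B will be unit balls for a metric given by the Hodge--Tate map. Fix $1\le a\le d$. By a {\it covector} we mean a pair $x=(z,\xi)$, where $z\in X(C)$ and $\xi$ is a nonzero linear form on the fibre of $\Lambda^aE$ at $z$. Sections of $\Sym^i(\Lambda^aE)$ can be evaluated at covectors. Put $U=U_{\sigma_0}$.

\begin{lem}\label{hasse} There are finitely many sections $c_i\in\Sym^i(\Lambda^aE)(U)$, $1\le i\le r$, such that $\|x\|=\max_i|c_i(x)|^{1/i}$ is nonzero for every covector $x$ over $U$, and
$$|(gc_i)(x)-c_i(x)|<\|x\|^i\quad\mbox{for all }i,\mbox{ all }g\in G\mbox{ and all }x\mbox{ over }U\cap gU.$$
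\end{lem}

{\sc Proof:} We first work over $F$. Put $\bL=\Lambda^aT$. By (\ref{comp}) the maps $\theta$ and $\eps_0$ give an equivariant surjection $T\otimes\hO\to E\otimes\hO$, hence one $\bL\otimes\hO\to\Lambda^aE\otimes\hO$. So a covector $x=(z,\xi)$ defines a nonzero $\Z_p$-linear map $\xi:\bL_z\to C$. Let $\rho(x)$ be the maximum of $|\xi|$ on $\bL_z$. The multiset
$$M(x)=\{\xi(e);\ e\in\bL_z/p\}$$
is well defined modulo elements of absolute value $<\rho(x)$. Both $\rho$ and $M$ are $G$-invariant.

Choose an affinoid perfectoid pro-finite \'etale covering of $U_F$ which trivializes $\bL$. Over it choose representatives $e$ for $\bL/p$. Their images $s_e$ generate $\Lambda^aE\otimes\hO$. By density there are sections $s'_e$ of $\Lambda^aE$ over a finite Galois covering of $U_F$, with group $\Delta$, such that all $s'_e-s_e$ lie in $p\sum_e\hO^+s_e$. Define the $c_i$ by
$$P=\Theta^r+c_1\Theta^{r-1}+\ldots+c_r=\prod_{\gamma\in\Delta}\prod_e(\Theta-\gamma s'_e).$$
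Modulo elements of absolute value $<\rho(x)$, the roots of $P(x)$ form $|\Delta|$ copies of $M(x)$. Hence $\|x\|=\rho(x)$, and the required inequalities follow from the invariance of $M$.

The two required properties persist under small perturbations of the $c_i$. So we may assume that $P$ is defined over a finite unramified extension of $K$. They also pass to the Galois conjugates of $P$, since the action of $G$ is defined over $K$. Finally they pass to products of such polynomials, because $\|x\|$ is the largest absolute value of a root of $P(x)$. The norm of $P$ down to $K$ is therefore as desired.\hfill$\Box$

\begin{satz}\label{exact} There is a $k_0$ such that every $V_\mu$ with $\mu_d-\mu_0\ge k_0$ contains an equivariant lattice $\cV$ with
$$H^i(\fX,\cV)=0=H^i(\fX,\cV_1)\quad(i>0),\qquad H^0(\fX,\cV)/\pi=H^0(\fX,\cV_1).$$
\end{satz}

{\sc Proof:} (i) Consider the algebra $\bigoplus_\lambda S_\lambda E$, where $\lambda$ runs through the partitions with at most $d$ parts. It is the multihomogeneous coordinate ring of the flag bundle of $E$, and it is generated by $\Lambda^1E,\ldots,\Lambda^dE$. Let $Q\to X$ be its relative spectrum, a normal rigid space. Let $c=(c_{a,i})$ be the collection of the sections given by \ref{hasse} for $a=1,\ldots,d$, and let $e$ be their number. They are homogeneous functions on $Q|_U$ of positive degree, without common zeros off the zero section. So they define a finite map $Q|_U\to U\times{\mathbb A}^e$.

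For $\sigma=g\sigma_0$ let $B_\sigma\subset Q|_{U_\sigma}$ be the affinoid on which all $|gc_{a,i}|\le1$. By \ref{hasse} it does not depend on $g$, and $B_\sigma$ and $B_{\sigma'}$ agree over $U_\sigma\cap U_{\sigma'}$. The ring $\cO(B_\sigma)^\circ$ of power bounded functions is finite over $\cO(\fU_\sigma)\langle gc\rangle$ (\cite{bgr} 6.4.1). The normal formal schemes $\Spf\cO(B_\sigma)^\circ$ glue to a $G$-equivariant formal scheme $\fB$, affine over $\fX$.

Each $B_\sigma$ is stable under rescaling the $d$ groups of generators by scalars of absolute value one. Hence the direct image of $\cO_\fB$ on $\fX$ is a completed direct sum of equivariant submodules ${\mathcal R}_\lambda\subset sp_*S_\lambda E$. They are coherent, by the finiteness just noted. They are lattices, because every section of $S_\lambda E$ over $U_\sigma$ is bounded on $B_\sigma$.

(ii) Let $\overline B=\fB\otimes{\mathbb F}$. By \ref{hasse} the functions $gc_{a,i}$, for varying $g$, differ on overlaps by topologically nilpotent functions. So they glue to $G$-invariant functions on $\overline B_{red}$. These define a finite equivariant morphism
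$$\overline B_{red}\longrightarrow(\fX\otimes{\mathbb F})\times{\mathbb A}^e.$$

Filter $\cO_{\overline B}$ by the powers of its nilradical. This filtration is finite, by equivariance. Let $I_0,\ldots,I_d$ be the ideals of the unions of the components of each type in $\fX\otimes{\mathbb F}$. Their product is zero. Refine the filtration by multiplying its graded pieces with $I_0$, $I_0I_1$, and so on. The new graded pieces push forward to equivariant coherent sheaves on disjoint unions $\coprod_vZ_v\times{\mathbb A}^e$, where $v$ runs through one $G$-orbit. Serre's vanishing theorem for the projective morphism $Z_v\times{\mathbb A}^e\to{\mathbb A}^e$, applied to finitely many sheaves, gives a $k$ with
$$H^i(\overline B,\cO_{\overline B}\otimes(\Omega^d_\fX)^{\otimes k})=0\quad(i>0).$$

The direct image of $\cO_{\overline B}$ is $\bigoplus_\lambda{\mathcal R}_\lambda/\pi$. So for every $\lambda$ the lattice $\cV={\mathcal R}_\lambda\otimes(\Omega_\fX^d)^{\otimes k}$ satisfies $H^i(\fX,\cV_1)=0$ for $i>0$. By \ref{nak}(a) also $H^i(\fX,\cV)=0$ for $i>0$, and the assertion on $H^0$ follows. Put $k_0=(d+1)k$. Then $\cV$ is a lattice in $L^{-k_0}\otimes S_\lambda E$, which is $V_\mu$ for $\lambda_i=\mu_i-\mu_0-k_0$.\hfill$\Box$

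\section{Complements}
\label{compl}

(A) The lattices of \cite{gk1} and \cite{gk2} are equivariant for ${\rm GL}_{d+1}(K)$ and are defined over a ramified extension $\widehat K$ of $K$. They are commensurable with the lattices $\cV\otimes\cO_{\widehat K}$ considered here, so \ref{main} applies to them. In the introduction of \cite{gk2} it is pointed out that their higher cohomology does not vanish for $d=2$ and $(a_1,a_2)=(8,3)$. This weight lies in the holomorphic chamber. So the failure consists of bounded torsion.\\

(B) The torsion in Theorem A(c) has bounded exponent, but its order can be unbounded. Let $d=2$ and $s=q^2+q+1$, and consider the lattice
$$\cV=\Sym^{3s}(\Omega^1_\fX)\otimes(\Omega_\fX^2)^{\otimes(-s)}$$
in $V_\mu$ for $\mu=(0;3s,0)$. The integers $-1,0,1$ are $\mu$-regular and $n(\mu)=1$. Hence $H^0(\fY,\cV)=0$ for $\fY=\fX$ and $\fY=\fX_\Gamma$, and the $\pi$-torsion of $H^1(\fY,\cV)$ is $H^0(\fY,\cV_1)$.

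A component $Z$ of the special fibre is the blowing up of ${\mathbb P}^2_{\mathbb F}$ in its rational points. It meets the other components in the exceptional curves and in the strict transforms of the rational lines. The restriction of $\Omega^1_\fX$ to $Z$ is the sheaf of forms with logarithmic poles along these curves. Consider the following ${\rm SL}_3({\mathbb F})$-invariant sections on ${\mathbb P}^2_{\mathbb F}$, written in affine coordinates:
$$\eta=(x^q-x)dy-(y^q-y)dx\in H^0(\Omega^1(q+2)),\qquad\kappa=dx\wedge dy\in H^0(\Omega^2(3)).$$
Let $\Psi\in H^0(\cO(s))$ be the equation of the union of the rational lines. As logarithmic forms on $Z$, both $\eta$ and $\kappa$ vanish to order $1$ along the lines and to order $2$ along the exceptional curves. For $\Psi$ these orders are $1$ and $q+1$. Therefore $\eta^{3s}\kappa^{-s}\Psi^{-3(q+1)}$, which has degree zero, is a section of $\cV|_Z$ with the orders $(2q+1)(q-1)$ and $(q-1)^2$. Both are positive, so it extends by zero to a section of $\cV_1$.

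Thus $H^1(\fX,\cV)$ is not flat. On $\fX_\Gamma$, the dimension of the $\pi$-torsion of $H^1$ is at least the number of components of the special fibre.\\

(C) The hypotheses on the weight cannot be omitted. The bundle $\Omega^j_X$ has the regular weight $\mu=(-j;1,\ldots,1,0,\ldots,0)$, with $n(\mu)=d-j$. If $j<d$ then $\mu_0-1$ is not $\mu$-regular. Products of the forms $\dlog(\Xi_i/\Xi_0)$ are global sections of $\Omega^j_\fX$, so the conclusion of Theorem A(b) fails. For $d\ge2$ the weight of $\Sym^2\Omega^1_X$ is singular, and squares of such forms are global sections of $\Sym^2\Omega^1_\fX$. So the total vanishing in weight one, proved for $d=1$ in \cite{gk1}, does not extend to all singular weights.

Finally let $\mu$ be regular, and let $e\ge0$ be maximal such that none of $\mu_0-1,\ldots,\mu_0-e$ is $\mu$-regular. Then \ref{main} shows that $H^i(\fX,\cV)$ is negligible unless $n(\mu)-e\le i\le n(\mu)$. For $\Omega^j_X$ the lower end of this interval is attained. If $e>0$ and $V_\mu$ is none of the $\Omega^j_X$, our method does not decide whether the $e$ degrees below $n(\mu)$ contribute.

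\end{document}
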